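\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[]{Submodular Weyl Inequalities \\via Roots of Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $\boxplus$ be the finite free convolution of real-rooted polynomials of degree $n$ and let $\lambda_i$ denote the $i$-th largest root. Leake \& Ryder proved that $\lambda_1$ is submodular and conjectured analogues for the interior roots. We prove
$$\lambda_{j+k-1}(p \boxplus q \boxplus r) + \lambda_{j+k-1}(r) \leq \lambda_j(p \boxplus r) + \lambda_k(q \boxplus r)$$
and show that, for large $n$, neither index on the left can be lowered. The reason is that derivatives, the polynomial form of free convolution powers, are extremal among all convolutions. This establishes the single-index case of their Horn-type conjecture. We also decide the three other conjectures they left open. \end{abstract}

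\maketitle

\section{Introduction}
\subsection{Finite Free Convolution.} For polynomials $p,q$ of degree at most $n$, let
$$ (p \boxplus q)(x) = (p \boxplus_n q)(x) = \frac{1}{n!} \sum_{s=0}^{n} p^{(s)}(x)\, q^{(n-s)}(0).$$
This operation is bilinear, commutative and associative, and it commutes with translation and differentiation. Walsh \cite{walsh} showed that it preserves real-rootedness. Marcus, Spielman \& Srivastava \cite{mss} recognized it as a finite form of Voiculescu's free convolution. We write $\lambda_1(f) \geq \lambda_2(f) \geq \dots$ for the roots of a real-rooted polynomial $f$, repeated according to multiplicity.

\begin{thm}[Leake \& Ryder \cite{lr}] If $p,q,r$ are real-rooted of degree $n$, then
\begin{align}
\lambda_{j+k-1}(p \boxplus q) &\leq \lambda_j(p) + \lambda_k(q) \qquad \mbox{for } j+k-1 \leq n, \label{weyl}\\
\lambda_1(p \boxplus q \boxplus r) + \lambda_1(r) &\leq \lambda_1(p \boxplus r) + \lambda_1(q \boxplus r). \label{sub}
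\end{align}
\end{thm}

The first statement is Weyl's inequality. It is inherited from Hermitian matrices through the theory of hyperbolic polynomials. The second is false for matrices. Its special case $r = x^n - c x^{n-1}$, $c>0$, is the root bound of \cite{mss} behind the construction of bipartite Ramanujan graphs of all sizes \cite{mss4}.
\begin{quote}
\textbf{Question.} Do the interior roots satisfy inequalities like (\ref{sub})?
\end{quote}
Leake \& Ryder call sets $(I,L,J,K)$ of indices a \textit{valid 4-tuple} if
$$ \sum_{i \in I} \lambda_i(p \boxplus q \boxplus r) + \sum_{l \in L} \lambda_l(r) \leq \sum_{j \in J} \lambda_j(p \boxplus r) + \sum_{k \in K} \lambda_k(q \boxplus r)$$
for all real-rooted $p,q,r$ of degree $n$. They call $(I,J,K)$ a \textit{Horn triple} if
$$ \sum_{i \in I} \lambda_i(X+Y) \leq \sum_{j \in J} \lambda_j(X) + \sum_{k \in K} \lambda_k(Y)$$
for all Hermitian $n \times n$ matrices. Single indices $(i,j,k)$ form a Horn triple exactly when $i \geq j+k-1$. Four conjectures are left open in \cite{lr}, where they are numbered 2.3, 2.5, 2.4 and 3.5.
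\begin{enumerate}
\item[(A)] If $(I,J,K)$ is a Horn triple, then $(I,I,J,K)$ is valid.
\item[(B)] If $i \geq j+k-1$, then $(i,l,j,k)$ is valid both for $l = \max(j,k)$ and for $l = n+1-\max(j,k)$.
\item[(C)] If $(I,L,J,K)$ is valid, then $(I,J,K)$ is a Horn triple.
\item[(D)] Inequality (\ref{sub}) extends to real stable polynomials in several variables (the precise statement is recalled in \S 3.5).
\end{enumerate}
We know of no published progress on these conjectures.

\subsection{Derivatives.} Suppose the roots of a polynomial of large degree $n$ follow a measure $\mu$. Steinerberger \cite{steini} observed that after $(1-1/k)n$ differentiations the roots follow the free convolution power $\mu^{\boxplus k}$, rescaled by $1/k$. His argument matched two formally derived PDEs, one of them due to Shlyakhtenko \& Tao \cite{shlya}. Rigorous proofs were given by Hoskins \& Kabluchko \cite{hk} and by Arizmendi, Garza-Vargas \& Perales \cite{agp}. In finite degree, the correspondence takes the form
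\begin{equation} \label{bridge}
(x-b)^{n-a} \boxplus f = \frac{(n-a)!}{n!}\, f^{(a)}(x-b).
\end{equation}
In words, a derivative is a convolution with a polynomial that has one finite root and all its other roots at infinity. One would expect such degenerate convolutions to say little about general ones. We show that, as long as one compares one root with another, they say everything. The Question then becomes a problem about successive derivatives of a single polynomial, and that problem can be solved.

\section{The Results}
\subsection{An Inequality.} Our main result contains both (\ref{weyl}) and (\ref{sub}).

\begin{theorem} Let $p,q,r$ be real-rooted of degree $n$, let $i = j+k-1 \leq n$ and let
$ l = \min\left\{i,~ n+1-\max(j,k)\right\}.$ Then
\begin{equation} \label{main}
\lambda_i(p \boxplus q \boxplus r) + \lambda_l(r) \leq \lambda_j(p \boxplus r) + \lambda_k(q \boxplus r).
\end{equation}
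Conversely, if $i,l,j,k$ are any fixed indices with $\min(i,l) < j+k-1$, then $(i,l,j,k)$ is not valid for any sufficiently large $n$.
\end{theorem}

Increasing $i$ or $l$ only weakens (\ref{main}). Thus $(i,l,j,k)$ is valid in all large degrees if and only if $\min(i,l) \geq j+k-1$.

Theorem 1 proves (A) for $|I| = 1$. The sum of all roots is additive under $\boxplus$, so passing to complements and reflecting $x \mapsto -x$ gives (A) for $|I| = n-1$. In particular, (A) holds in full for $n \leq 3$. We do not prove (A) for $2 \leq |I| \leq n-2$.

Theorem 1 also decides (B). The half with $l = n+1-\max(j,k)$ is true. The half with $l = \max(j,k)$ is true if $\min(j,k) = 1$, and otherwise it is false for all large $n$. For instance, $(3,2,2,2)$ fails for
$$ r = x^2(x+1)^9, \qquad p = q = x^7(x+T)^4, \qquad T~\mbox{large}.$$
As $T \rightarrow \infty$, the left-hand side of (\ref{main}) tends to $\lambda_3(r^{(8)}) = -1$ and the right-hand side tends to $2\lambda_2(r^{(4)}) = -8/11 - 2\sqrt{14/605} = -1.03\dots$

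The remaining two conjectures have short counterexamples.

\begin{prop} Conjectures \emph{(C)} and \emph{(D)} are false. \end{prop}

\subsection{Two Statements about Derivatives.} The proof of Theorem 1 has two parts. The first is a comparison principle: derivatives are the extremal convolutions.

\begin{theorem} Let $g$ be real-rooted of degree $n$, let $f$ be real-rooted of degree $e \leq n$ and let $1 \leq j \leq i \leq e$. Then
$$ \sup_p \Big[ \lambda_i(p \boxplus f) - \lambda_j(p \boxplus g) \Big] = \max_{\substack{0 \leq \alpha \leq j-1 \\ 0 \leq \beta \leq e-i}} \Big[ \lambda_{i-\alpha}\big(f^{(\alpha+\beta)}\big) - \lambda_{j-\alpha}\big(g^{(\alpha+\beta)}\big) \Big],$$
where the supremum runs over all real-rooted $p$ of degree $n$.
\end{theorem}

The second is a concavity property of the roots of successive derivatives.

\begin{theorem} Let $r$ be real-rooted of degree $n$. Let $1 \leq j \leq m \leq A \leq n-m$ and $0 \leq a \leq A$, and let $\theta \in [0,1]$ be the $j$-th smallest root of the polynomial
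$$ \frac{d^{A-m}}{dy^{A-m}} \left[ y^{A-a}(y-1)^a \right].$$
Then
$$ \lambda_j\big(r^{(a)}\big) \geq (1-\theta)\, \lambda_m(r) + \theta\, \lambda_m\big(r^{(A)}\big).$$
\end{theorem}

For $m=1$ we have $\theta = a/A$, and Theorem 3 says that the largest root of $r^{(a)}$ is concave in $a$. This is a limiting case of (\ref{sub}). For general $m$, the point is a symmetry: replacing $(a,j)$ by $(A-a, m+1-j)$ replaces $\theta$ by $1-\theta$. The weights therefore disappear when two such bounds are added.

\subsection{Some Connections.} We record where the ideas come from.\\

\textit{Pinching.} Moving two roots while keeping a linear functional fixed is a device of Marcus, Spielman \& Srivastava \cite{mss}. Leake \& Ryder \cite{lr} combine it with an induction over derivatives to prove (\ref{sub}), and their argument is the closest precedent for Theorem 2. The principle that a symmetric multi-affine problem has an optimizer with few distinct coordinates goes back at least to Hoeffding \cite{hoeff}.\\

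\textit{Non-intersecting Paths.} The roots of $r, r', r'', \dots$ are the zero-temperature limit of the eigenvalues of minors of a random matrix, see Gorin \& Marcus \cite{gm}. Theorem 3 says that the top $m$ paths of this array stay above a bridge of $m$ paths with nothing underneath. This picture is borrowed from monotone couplings of line ensembles \cite{ch}, although no probability enters the proof.\\

\textit{The Free Central Limit Theorem.} High derivatives approach Hermite polynomials, as shown by Hoskins \& Steinerberger \cite{hs} and Gorin \& Kleptsyn \cite{gk}. This explains the failure of half of (B). Under differentiation, an $m$-fold root opens up into a Hermite cluster of width about $n^{-1/2}$. That width beats the margin of order $n^{-1}$ available in the conjectured inequality.\\

\textit{Related Results.} For other recent inequalities involving $\boxplus_n$, we refer to Fujie \cite{fujie}, Garza-Vargas, Srivastava \& Stier \cite{gss} and Kunisky, Spielman \& Yu \cite{ksy}.

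\section{Proofs}
\subsection{Preliminaries.} Let $f$ be real-rooted of degree at most $n$ and let $i + a \leq \deg f$. Then
\begin{equation} \label{inter}
\lambda_{i+a}(f) \leq \lambda_i\big(f^{(a)}\big) \leq (1-n^{-a})\lambda_i(f) + n^{-a}\lambda_{i+a}(f) \leq \lambda_i(f).
\end{equation}
The outer bounds are interlacing. For the middle one, let $a=1$ and suppose that $\lambda_{i+1}(f) < \lambda_i(f)$. At $y = \lambda_i(f')$, the equation $f'/f = 0$ gives
$$ \frac{1}{\lambda_i(f) - y} \leq \frac{n-1}{y - \lambda_{i+1}(f)},$$
which is the claim. The general case follows by applying the case $a-1$ to $f'$. Next, $f'/f$ has a negative derivative between its poles, so a multiple root of $f'$ is a multiple root of $f$. Comparing positions and iterating, we find that
\begin{equation} \label{mult}
\mbox{if $\lambda_i\big(f^{(a)}\big)$ is a multiple root of $f^{(a)}$, then it equals $\lambda_i(f)$.}
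\end{equation}
If $p$ and $f$ are real-rooted of degrees $n$ and $e \geq 1$, then
$p \boxplus_n f = (e!/n!)\, p^{(n-e)} \boxplus_e f$ is real-rooted of degree $e$. Let $\|f\|$ be the largest modulus of a root of $f$. Inequality (\ref{weyl}) with $k=1$, together with its reflection, gives
\begin{equation} \label{near}
\left| \lambda_i(p \boxplus f) - \lambda_i\big(p^{(n-e)}\big) \right| \leq \|f\|.
\end{equation}
By (\ref{bridge}), the next two lemmas apply to the map $p \mapsto p^{(a)}$ upon taking $f = x^{n-a}$.

\begin{lemma}[Roots going to infinity] Let $p_T = (x-T)^{\alpha}(x+T)^{\beta} u_T$, where the $u_T$ are monic and real-rooted of degree $n - \alpha - \beta$ and converge to $u$ along a sequence $T \rightarrow \infty$. Let $f$ be real-rooted of degree $e$, where $\alpha + \beta < e \leq n$. Then
$$ \lambda_s(p_T \boxplus f) \rightarrow \lambda_{s-\alpha}(u \boxplus f) \qquad \mbox{for } \alpha < s \leq e - \beta,$$
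and $\lambda_s(p_T \boxplus f) \rightarrow +\infty$ for $s \leq \alpha$.
\end{lemma}
\begin{proof} The polynomials $(-1)^{\alpha} T^{-\alpha-\beta} p_T \boxplus f$ converge to $u \boxplus f$, which has degree $e - \alpha - \beta$. So this many roots converge to the roots of $u \boxplus f$, and the others tend to infinity in modulus. If $\alpha < s \leq e-\beta$, then $\lambda_s(p_T)$ and $\lambda_{s+n-e}(p_T)$ are bounded. By (\ref{inter}) and (\ref{near}), so is $\lambda_s(p_T \boxplus f)$. This identifies the convergent roots.
\end{proof}

\begin{lemma}[Pinching] Let $p$ be monic and real-rooted of degree $n$, with roots $x_1 \neq x_2$. Let $f,g$ be real-rooted of degree at most $n$, and suppose that $\lambda_i(p \boxplus f)$ and $\lambda_j(p \boxplus g)$ are simple roots. Then there is a polynomial $h \neq 0$ of degree less than $n$ such that, for real $t$ near $0$,
\begin{enumerate}
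\item[(i)] $p + th$ is real-rooted and arises from $p$ by slightly moving one copy of $x_1$ and one copy of $x_2$;
\item[(ii)] $\lambda_j((p+th) \boxplus g)$ is constant;
\item[(iii)] $\lambda_i((p+th) \boxplus f)$ is either constant or strictly monotone.
\end{enumerate}
\end{lemma}
\begin{proof} Write $p = (x-x_1)(x-x_2)\widetilde{p}$ and put $h = \ell \widetilde{p}$. Here $\ell \neq 0$ is a real polynomial of degree at most 1, chosen so that $h \boxplus g$ vanishes at $\lambda_j(p \boxplus g)$. This is one linear condition on a two-dimensional space. Since $x_1 \neq x_2$, we have (i). A simple root keeps its index under small perturbations, which gives (ii). If $h \boxplus f$ vanishes at $y = \lambda_i(p \boxplus f)$, then the function in (iii) is constant for the same reason. Otherwise its derivative at $t=0$ is $-(h \boxplus f)(y)/(p \boxplus f)'(y) \neq 0$.
\end{proof}

We will optimize $\lambda_i(p \boxplus f)$ over compact sets of polynomials. Call an optimizer \textit{extreme} if its coefficient vector has the largest Euclidean norm among all optimizers. At an extreme optimizer, a family $p+th$ as in Lemma 2 cannot stay in the set for all small $t$. Indeed, strict monotonicity in (iii) would contradict optimality. If the function in (iii) is constant, then $p+th$ and $p-th$ are both optimizers, and one of them has a larger norm than $p$.

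\subsection{Proof of Theorem 2.}
\begin{proof} Lemma 1 with $u_T = x^{n-\alpha-\beta}$, together with (\ref{bridge}), shows that the supremum is at least the maximum.

For the other direction, fix a monic real-rooted $p_0$ of degree $n$. By continuity, we may assume that $f$ and $g$ have simple roots. Then $p \boxplus f$ has simple roots for every real-rooted $p$ of degree $n$. To see this, note that convolution with $p$ is a linear bijection of the real polynomials of degree at most $e$. It maps a neighborhood of $f$ to real-rooted polynomials, so $p \boxplus f$ is an interior point of the set of real-rooted polynomials and cannot have a multiple root. The same holds for $p \boxplus g$.

Translating $p_0$ does not change the difference we want to bound, so we may assume $\lambda_j(p_0 \boxplus g) = 0$. Let $T > \max(\|p_0\|, \|g\|)$. Consider the monic polynomials $p$ of degree $n$ with all roots in $[-T,T]$ and $\lambda_j(p \boxplus g) = 0$. This set is compact and contains $p_0$. Let $p_T$ be an extreme maximizer of $\lambda_i(p \boxplus f)$ on it.

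By Lemma 2, $p_T$ does not have two distinct roots in $(-T,T)$. By (\ref{near}), the root $b_T = \lambda_j(p_T)$ satisfies $|b_T| \leq \|g\| < T$. Therefore
$$ p_T = (x-T)^{\alpha}(x+T)^{\beta}(x-b_T)^{n-\alpha-\beta} \qquad \mbox{with} \quad \alpha < j \leq n - \beta.$$
We let $T \rightarrow \infty$ along a sequence on which $\alpha$ and $\beta$ are constant and $b_T \rightarrow b$.

Suppose that $\beta > e-i$. Then $\lambda_{i+n-e}(p_T) = -T$, while $\lambda_i(p_T) \leq b_T$. Hence (\ref{inter}) and (\ref{near}) force $\lambda_i(p_T \boxplus f) \rightarrow -\infty$. This contradicts $\lambda_i(p_T \boxplus f) \geq \lambda_i(p_0 \boxplus f)$. So $\beta \leq e-i$, and Lemma 1 and (\ref{bridge}) give
$$ \lambda_i(p_0 \boxplus f) \leq b + \lambda_{i-\alpha}\big(f^{(\alpha+\beta)}\big) \qquad \mbox{and} \qquad 0 = b + \lambda_{j-\alpha}\big(g^{(\alpha+\beta)}\big).$$
Subtracting the second relation from the first completes the proof.
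\end{proof}

\subsection{Proof of Theorem 3.} We write $\nu_j$ for the $j$-th smallest root of a polynomial, and $a^{\underline{s}} = a(a-1)\cdots(a-s+1)$. For $1 \leq m \leq N$ and $0 \leq a \leq N$, let
$$ J^N_{m,a}(y) = \frac{m!}{N!} \frac{d^{N-m}}{dy^{N-m}} \left[ y^{N-a}(y-1)^a \right] = \sum_{s=0}^{m} (-1)^s \binom{m}{s} \frac{a^{\underline{s}}}{N^{\underline{s}}}\, y^{m-s}.$$
These are Jacobi polynomials, and their roots lie in $[0,1]$. The number in Theorem~3 is $\theta = \nu_j(J^A_{m,a})$. The substitution $y \mapsto 1-y$ in the first expression shows that
\begin{equation} \label{sym}
J^N_{m,N-a}(1-y) = (-1)^m J^N_{m,a}(y).
\end{equation}

\begin{lemma} \emph{(a)} Let $v>0$, $u = x^m(x+v)^{N-m}$ and $a \leq N-m$. Then $\lambda_j(u^{(a)})$ equals $-v\, \nu_j(J^N_{m,a})$ for $j \leq m$, and equals $-v$ for $m < j \leq N-a$.

\emph{(b)} If $j \leq m \leq A \leq N$ and $a \leq A$, then $\nu_j(J^N_{m,a}) \leq \nu_m(J^N_{m,A}) \cdot \nu_j(J^A_{m,a})$.
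\end{lemma}
\begin{proof} (a) We expand $u = \sum_s \binom{m}{s}(-v)^s (x+v)^{N-s}$ and differentiate. The identity $(N-s)^{\underline{a}}/N^{\underline{a}} = (N-a)^{\underline{s}}/N^{\underline{s}}$ gives
$$ u^{(a)}(x) = N^{\underline{a}}\, v^m (x+v)^{N-m-a} J^N_{m,N-a}(1+x/v).$$
The claim now follows from (\ref{sym}).

(b) For $a=0$ both sides vanish, so let $a \geq 1$. Let $S$ be the linear map
$$ y^{m-s} \mapsto \frac{a^{\underline{s}}}{A^{\underline{s}}}\, y^{m-s}, \qquad 0 \leq s \leq m.$$
This is the Schur--Szeg\H{o} composition with $J^A_{m,a}$, a polynomial with nonnegative roots. By Szeg\H{o}'s theorem \cite{szego}, such a composition maps real-rooted polynomials of degree $m$ to real-rooted polynomials.

We recall why the roots of $Sw$ are nondecreasing functions of each root of a monic real-rooted $w$ (see also \cite{fujie}). Write $w = (y-t)\widetilde{w}$, so that $Sw = F - tG$. Here $F$ is monic of degree $m$, and $G$ has degree $m-1$ and leading coefficient $a/A>0$. Since $F - tG$ is real-rooted for all real $t$, the function $F/G$ takes no real value in the upper half-plane. Its behavior at infinity shows that it maps the upper half-plane to itself. It is thus increasing between its real poles, so the roots of $F-tG$ are nondecreasing in $t$.

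Now $S J^N_{m,A} = J^N_{m,a}$. We raise all roots of $J^N_{m,A}$ to $c = \nu_m(J^N_{m,A}) > 0$ and note that $S(y-c)^m = c^m J^A_{m,a}(y/c)$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem 3] By interlacing, $\lambda_j(r^{(a)}) \geq \lambda_m(r^{(A)})$. This settles the case $a = A$, where $\theta=1$, and the case $\lambda_m(r) = \lambda_m(r^{(A)})$. So let $a<A$ and suppose that the claim fails. After an affine change of variables, there are a monic $r_0$ and $\delta>0$ with
$$ \lambda_m(r_0) = 0, \qquad \lambda_m\big(r_0^{(A)}\big) = -1, \qquad \lambda_j\big(r_0^{(a)}\big) = -\theta - \delta.$$
Let $T > \max(\|r_0\|, n^A)$. Consider the compact set of monic polynomials $r$ of degree $n$ with all roots in $[-T,T]$ and
$$ \lambda_m(r) \geq 0, \qquad \lambda_m\big(r^{(A)}\big) = -1.$$
Let $r = r_T$ be an extreme minimizer of $\lambda_j(r^{(a)})$ on this set. Then $\lambda_j(r^{(a)}) \leq -\theta-\delta$.\\

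\textit{Step 1: we have $\lambda_m(r) = 0$.} The roots $\lambda_j(r^{(a)})$ and $\lambda_m(r^{(A)})$ are negative, whereas $\lambda_j(r) \geq \lambda_m(r) \geq 0$. By (\ref{mult}), both are simple. In particular,
$$\lambda_j\big(r^{(a)}\big) > \lambda_j\big(r^{(a+1)}\big) \geq \lambda_m\big(r^{(A)}\big) = -1.$$
Suppose $\lambda_m(r) = \varepsilon > 0$, and apply the contraction $x \mapsto -1 + (x+1)/(1+\varepsilon)$ to the roots of $r$. The roots of all derivatives undergo the same contraction. The constraints are preserved and $\lambda_j(r^{(a)})$ strictly decreases, which is impossible.\\

\textit{Step 2: the shape of the minimizer.} By Step 1 and (\ref{inter}), the number $v_T = -\lambda_{m+A}(r)$ satisfies $1 \leq v_T \leq n^A < T$. Let $x_1 \neq -v_T$ be another root of $r$ in $(-T,T)$. We apply Lemma 2 to the pair $x_1, -v_T$, keeping $\lambda_m(r^{(A)})$ fixed. If $x_1 \neq 0$, the resulting family still satisfies $\lambda_m \geq 0$. The same is true if $x_1 = 0$ and $\lambda_{m+1}(r) = 0$, because only one of at least $m+1$ nonnegative roots is moved. Since $r$ is an extreme minimizer, neither situation occurs. Therefore
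$$ r_T = (x-T)^{\alpha} (x+T)^{\beta} x^{m-\alpha} (x+v_T)^M \qquad \mbox{with} \quad \alpha < m, \quad M \geq A.$$

\textit{Step 3: the limit.} We let $T \rightarrow \infty$ along a sequence on which $\alpha, \beta, M$ are constant and $v_T \rightarrow v \geq 1$. Put
$$m' = m-\alpha, \qquad N = m'+M, \qquad u = x^{m'}(x+v)^M.$$
Since $N > A$, Lemma 1 applies to the derivatives of orders $a$ and $A$. The roots $\lambda_j(r_T^{(a)})$ are negative, so $j > \alpha$, and we obtain
$$ \lambda_{m'}\big(u^{(A)}\big) = -1, \qquad \lambda_{j-\alpha}\big(u^{(a)}\big) \leq -\theta-\delta.$$
By Lemma 3(a), the first relation says $v\, \nu_{m'}(J^N_{m',A}) = 1$. Both parts of Lemma 3 now give
$$ -\lambda_{j-\alpha}\big(u^{(a)}\big) = v\, \nu_{j-\alpha}\big(J^N_{m',a}\big) \leq \nu_{j-\alpha}\big(J^A_{m',a}\big) \leq \nu_j\big(J^A_{m,a}\big) = \theta.$$
The last inequality is interlacing, because $J^A_{m',a}$ is a multiple of the $\alpha$-th derivative of $J^A_{m,a}$. This contradicts the second relation.
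\end{proof}

\subsection{Proof of Theorem 1.}
\begin{proof} \textit{Reduction to derivatives.} We apply Theorem 2 with $f = q \boxplus r$ and $g = r$. There are $0 \leq \alpha \leq j-1$ and $0 \leq \beta \leq n-i$ such that, with $a = \alpha+\beta$,
$$ \lambda_i(p \boxplus q \boxplus r) - \lambda_j(p \boxplus r) \leq \lambda_{i-\alpha}\big(q \boxplus r^{(a)}\big) - \lambda_{j-\alpha}\big(r^{(a)}\big).$$
Since $k \leq i-\alpha \leq n-a$, we can apply Theorem 2 again, with $q$ in the role of $p$ and with $f = r^{(a)}$, $g = r$. There are $0 \leq \alpha' \leq k-1$ and $0 \leq \beta' \leq n-i-\beta$ such that, with $a' = \alpha'+\beta'$,
$$ \lambda_{i-\alpha}\big(q \boxplus r^{(a)}\big) - \lambda_k(q \boxplus r) \leq \lambda_{i-\alpha-\alpha'}\big(r^{(a+a')}\big) - \lambda_{k-\alpha'}\big(r^{(a')}\big).$$
Put $j' = j-\alpha$, $k' = k-\alpha'$, $m = j'+k'-1$ and $A = a+a'$. Then $m = i - \alpha - \alpha' \leq i$ and $A+m = i+\beta+\beta' \leq n$. Adding the two inequalities, we see that it suffices to prove
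\begin{equation} \label{der}
\lambda_m\big(r^{(A)}\big) + \lambda_l(r) \leq \lambda_{j'}\big(r^{(a)}\big) + \lambda_{k'}\big(r^{(a')}\big).
\end{equation}
Interlacing gives
\begin{equation} \label{easy}
\lambda_{j'}\big(r^{(a)}\big) \geq \lambda_m\big(r^{(A)}\big) \qquad \mbox{and} \qquad \lambda_{k'}\big(r^{(a')}\big) \geq \lambda_{k'+a'}(r),
\end{equation}
and the same bounds hold with $(j',a)$ and $(k',a')$ exchanged.\\

\textit{The case $l = n+1-\max(j,k)$.} By symmetry, we may assume $j \geq k$. Then $k'+a' = k+\beta' \leq k+n-i = l$, so (\ref{easy}) implies (\ref{der}).\\

\textit{The case $l = i$.} Since $\lambda_i(r) \leq \lambda_m(r)$, it is enough to prove (\ref{der}) with $m$ in place of $l$. If $A < m$, then $a' \leq j'-1$ or $a \leq k'-1$. In the first case $k'+a' \leq m$ and (\ref{easy}) suffices, and the second case is symmetric. If $A \geq m$, let $\theta = \nu_{j'}(J^A_{m,a})$. Since $a' = A-a$ and $k' = m+1-j'$, the symmetry (\ref{sym}) shows that $\nu_{k'}(J^A_{m,a'}) = 1-\theta$. Theorem 3 yields
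\begin{align*}
\lambda_{j'}\big(r^{(a)}\big) &\geq (1-\theta)\, \lambda_m(r) + \theta\, \lambda_m\big(r^{(A)}\big),\\
\lambda_{k'}\big(r^{(a')}\big) &\geq \theta\, \lambda_m(r) + (1-\theta)\, \lambda_m\big(r^{(A)}\big).
\end{align*}
Adding these proves (\ref{der}), and hence (\ref{main}).\\

\textit{The converse.} Let $n$ be large, and suppose first that $i \leq j+k-2$. We take
$$r = x^n, \qquad p = (x-1)^{j-1}x^{n-j+1}, \qquad q = (x-1)^{k-1}x^{n-k+1}.$$
The right-hand side of (\ref{main}) is 0. By (\ref{bridge}), the coefficients of $p \boxplus q$ alternate in sign and its lowest nonzero term has degree $n-(j+k-2)$. So it has $j+k-2$ positive roots, and the left-hand side of (\ref{main}) is positive.

Now suppose that $l \leq m < i$, where $m = j+k-2$. We take
$$r = x^m(x+1)^{n-m}, \qquad a = \lfloor (n-i)/2 \rfloor,$$
so that $\lambda_l(r) = 0$. Assume that $(i,l,j,k)$ is valid in degree $n$. We insert $x^{n-a}(x+T)^a$ for $p$ and let $T \rightarrow \infty$, and then do the same for $q$. By Lemma 1 and Lemma 3(a),
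\begin{equation} \label{false}
-1 = \lambda_i\big(r^{(2a)}\big) \leq \lambda_j\big(r^{(a)}\big) + \lambda_k\big(r^{(a)}\big).
\end{equation}
It remains to locate the roots of $J^n_{m,a}$. In the variable $z = \sqrt{n}(2y-1)$, this polynomial is a multiple of
$$ \sum_{s=0}^{m} (-1)^s m^{\underline{s}}\, \frac{n^s}{n^{\underline{s}}}\, c_s\, z^{m-s}, \qquad \mbox{where} \quad \sum_s c_s t^s = \Big(1+\frac{t}{\sqrt{n}}\Big)^a \Big(1-\frac{t}{\sqrt{n}}\Big)^{n-a}.$$
Since $n-2a$ is bounded, the generating function tends to $e^{-t^2/2}$. The polynomial therefore tends to the Hermite polynomial $He_m(z)$, whose roots $h_1 < \dots < h_m$ are symmetric about 0. By Lemma 3(a),
$$ \lambda_s\big(r^{(a)}\big) = -\frac12 - \frac{h_s + o(1)}{2\sqrt{n}} \quad \mbox{for } s \leq m, \qquad \lambda_{m+1}\big(r^{(a)}\big) = -1.$$
If $\min(j,k) = 1$, then $\max(j,k) = m+1$ and the right-hand side of (\ref{false}) tends to $-3/2$. Otherwise $2 \leq j,k \leq m$ and $h_j + h_k = h_j - h_{j-1} > 0$. In both cases (\ref{false}) fails for large $n$.
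\end{proof}

\subsection{Proof of the Proposition.}
\begin{proof} \textit{Conjecture} (C). Let $n=6$, $I = L = \{4,5,6\}$ and $J = K = \{1,4,5\}$. The matrices $X = \mbox{diag}(1,1,1,0,0,0)$ and $Y = \mbox{Id} - X$ would give $3 \leq 2$, so $(I,J,K)$ is not a Horn triple. We show that $(I,L,J,K)$ is valid.

Let $B(f)$ be the sum of the three smallest roots of $f$ and let $\overline{f}$ be the mean of all its roots. Means are additive under $\boxplus$. By \cite[Corollary 1.8]{lr}, if the roots of $p$ majorize those of $\widetilde{p}$, then the roots of $p \boxplus f$ majorize those of $\widetilde{p} \boxplus f$. Taking $\widetilde{p} = (x-\overline{p})^6$ gives $B(p \boxplus f) \leq B(f) + 3\overline{p}$. We use this once for $p$ and once for $q$, average the two bounds and add $B(r) \leq 3\overline{r}$. The result is
$$ B(p \boxplus q \boxplus r) + B(r) \leq \Phi(p \boxplus r) + \Phi(q \boxplus r), \qquad \Phi(f) = \frac{B(f) + 3\overline{f}}{2}.$$
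Validity follows because
$$\Phi = \tfrac14(\lambda_1+\lambda_2+\lambda_3) + \tfrac34(\lambda_4+\lambda_5+\lambda_6) \leq \tfrac34 \lambda_1 + \tfrac34 \lambda_4 + \tfrac32 \lambda_5 \leq \lambda_1+\lambda_4+\lambda_5.$$

\textit{Conjecture} (D). For multi-affine polynomials in $x_1,x_2,x_3$, the convolution is $(p \boxplus q)(x) = \sum_{E \subseteq \{1,2,3\}} \partial^E p(x)\, \partial^{E^c} q(0)$. Let $\mbox{Ab}(p)$ be the set of $x \in \mathbb{R}^3$ such that $p(x+y) \neq 0$ for all $y \in (0,\infty)^3$. The conjecture asserts, in particular, that
$$ \mbox{Ab}(p \boxplus r) + \mbox{Ab}(q \boxplus r) \subseteq \mbox{Ab}(p \boxplus q \boxplus r) + \mbox{Ab}(r)$$
for all such $p,q,r$ that are real stable. For $u,v \geq 1$, let
$$ F_{u,v} = x_1x_2x_3 - \frac{x_1}{100} - v x_2 - u x_3 - \frac15 = \det(\mbox{diag}(x) - H),$$
where $H$ is a Hermitian matrix with zero diagonal and
$$H_{12} = \sqrt{u}, \qquad H_{13} = \sqrt{v}, \qquad |H_{23}| = \frac{1}{10}, \qquad \mbox{Re}\, H_{23} = \frac{1}{10\sqrt{uv}}.$$
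Thus $F_{u,v}$ is real stable, and $x \in \mbox{Ab}(F_{u,v})$ exactly when $\mbox{diag}(x) - H$ is positive semidefinite. Testing against the vector $(1,1,1)$ shows that every such $x$ satisfies
$$ x_1+x_2+x_3 \geq 2\sqrt{u} + 2\sqrt{v} + \frac{1}{5\sqrt{uv}}.$$
We take $r = F_{1,1}$ and the real stable polynomials $p = x_3(x_1x_2-3)$ and $q = x_2(x_1x_3-3)$. Convolution with $p$ and $q$ acts as $1-3\partial_1\partial_2$ and $1-3\partial_1\partial_3$, respectively. Hence
$$p \boxplus r = F_{4,1}, \qquad q \boxplus r = F_{1,4}, \qquad p \boxplus q \boxplus r = F_{4,4}.$$
Every point of $\mbox{Ab}(F_{4,4}) + \mbox{Ab}(F_{1,1})$ has coordinate sum at least $8.05 + 4.2 = 12.25$. On the other hand, $(3.12, 2, 1) \in \mbox{Ab}(F_{4,1})$, since the trailing principal minors are $1$, $1.99$ and $0.0088$. By symmetry, $(3.12,1,2) \in \mbox{Ab}(F_{1,4})$. The sum of these two points has coordinate sum $12.24$.
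\end{proof}

\textbf{Remarks.} Conjecture (A) for sums of several roots is not settled here. The obstacle is that a pinch can hold only one root in place, so the reduction to derivatives in Theorem 2 is tied to single roots. It would also be interesting to know the smallest admissible $l$ in (\ref{main}) when $j$ and $k$ are comparable to $n$. Theorem 2 turns this into a question about derivatives, and thus, in the limit, into one about the quantiles of $\mu^{\boxplus t}$ for a single measure $\mu$. Finally, Lemma 2 uses only linearity and the preservation of real roots. Is there an analogue of Theorem 1 for the multiplicative and the rectangular convolutions?

\end{document}
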